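\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\D{\mathrm D}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\pa{\partial}\def\na{\nabla}\def\f{\frac}
\def\X{\mathcal X}\def\Y{\mathcal Y}\def\bn{\mathbf n}\def\bt{\mathbf t}\def\sh{\mathsf h}

\begin{document}

\title[Poiseuille flow in non-circular pipes]{Linear stability of Poiseuille flow in non-circular pipes at high Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Poiseuille flow is linearly stable at high Reynolds number in every pipe whose cross-section is $C^5$-close to a disc. More generally, inviscid stability implies viscous stability at high Reynolds number for a class of cross-sections that contains all smooth convex domains with a rotational symmetry of order at least three. In these pipes the flow is linearly stable at every Reynolds number if the axial period is short.
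\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flow in a circular pipe becomes turbulent in experiments, although the laminar state is believed to be linearly stable at every Reynolds number. Chen, Wei and Zhang \cite{CWZ} proved this stability when the Reynolds number is large. Their proof separates the angular variable and rests on exact identities for the parabolic profile.

No real pipe is exactly circular. Davey \cite{Dav} and Smith \cite{Smi} raised the question whether a departure from circularity creates growing modes at high Reynolds number. Computations indicate stability for nearly circular ellipses \cite{DS}, and instability for elongated ellipses \cite{KD} and rectangles \cite{TY}. The question cannot be settled by inviscid theory alone. In a plane channel, viscosity destabilizes flows that satisfy Rayleigh's criterion \cite{GGN}; see \cite{AH} for the complementary stability results. In a non-circular pipe the wall shear varies along the perimeter, which couples all azimuthal modes at leading order inside the wall layer. To our knowledge, linear stability at high Reynolds number has not been proved for any non-circular cross-section.

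Let $\Sigma\subset\R^2$ be bounded, smooth and simply connected. The Poiseuille flow in $\Sigma\times\R$ is $(0,0,V)$, where
\[
-\Delta V=4\ \text{ in }\Sigma,\qquad V=0\ \text{ on }\pa\Sigma .
\]
A perturbation $(u,u_3)(x)e^{st+ilz}$, with $u=(u_1,u_2)$, solves the linearized Navier--Stokes equations with viscosity $\nu$ if
\begin{equation}\label{LNS}
\left\{\begin{aligned}
&(s-\nu(\Delta-l^2)+ilV)u+\na\Pi=0,\\
&(s-\nu(\Delta-l^2)+ilV)u_3+u\cdot\na V+il\Pi=0,\\
&\na\cdot u+ilu_3=0,\qquad (u,u_3)|_{\pa\Sigma}=0 .
\end{aligned}\right.
\end{equation}
Let $m(\nu,l)$ be the supremum of $\Re s$ over the eigenvalues of \eqref{LNS}. In a pipe of period $L_z$, the spectral bound is $m(\nu)=\sup\{m(\nu,l):l\in 2\pi\mathbb Z/L_z\}$. We say that a smooth domain $\Sigma$ is $\epsilon$-close to $\Sigma_0$ if $\Sigma=(\mathrm{id}+\Psi)(\Sigma_0)$ with $\|\Psi\|_{C^5}\le\epsilon$.

Our first result extends the theorem of \cite{CWZ} to a full neighbourhood of the disc, with the same range of parameters and the same decay rate.

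\begin{Theorem}\label{thm1}
There exist $\epsilon_0,c_0,c_1>0$ with the following property. If $\Sigma$ is $\epsilon_0$-close to the unit disc and $0<\nu\le c_0|l|$, then
\begin{equation}\label{bound}
m(\nu,l)\le -c_0|\nu l|^{1/2}.
\end{equation}
In particular, $m(\nu)\le -c_1\nu$ whenever $\nu L_z\le c_0$.
\end{Theorem}

This is a special case of a result in which the domain need not be close to a disc. We assume:

\smallskip
\noindent\textbf{(H)} \emph{$V$ has exactly one critical point $x_*$, and $\na^2V(x_*)=-2I$.}
\smallskip

In a convex domain the critical point is unique \cite{ML}. Hence (H) holds for every smooth convex domain that is invariant under a rotation of order at least three.

The inviscid problem, with $s=-ilc$, is the Rayleigh equation for the pressure \cite{Hoc}:
\begin{equation}\label{Ray}
\D\cdot\Big(\f{\D p}{(V-c)^2}\Big)=\f{P}{(V-c)^2},\qquad \D P=l^2\D p,\qquad \pa_np|_{\pa\Sigma}=0 .
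\end{equation}
For $l>0$ one may take $P=l^2p$. For $l=0$, $P$ is an unknown constant. A solution is \emph{trivial} if $\D p=0$ and $P=0$. When $\Im c>0$, $\D$ is the usual gradient. When $c$ is real, the critical layer is avoided by Lin's rule. Namely, $V$ is analytic in $\Sigma$, and posing the equation on a contour $\Gamma:\Sigma\to\C^2$ means replacing $V$ by $V\circ\Gamma$ and taking $\D=(\Gamma')^{-T}\na$.

\begin{Definition}\label{def}
The flow is Rayleigh stable at $l\ge0$ if \eqref{Ray} has only trivial $H^2$ solutions in the following two situations:
\begin{itemize}
\item[(a)] $\Im c>0$;
\item[(b)] $0<c<\max V$, on the contour $\Gamma=x-i\phi\chi\na V$, for some $0\le\chi\in C_c^\infty(\Sigma\setminus\{x_*\})$ that is positive on $\{V=c\}$ and some sequence $\phi\downarrow0$.
\end{itemize}
\end{Definition}

Thus there are neither growing nor neutral inviscid modes.

\begin{Theorem}\label{thm2}
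Let $\Sigma_0$ satisfy {\rm(H)} and be Rayleigh stable at every point of a closed set $\Lambda\subset[0,\infty)$. There exist $\epsilon_0,c_0>0$ such that \eqref{bound} holds whenever $\Sigma$ is $\epsilon_0$-close to $\Sigma_0$, $|l|\in\Lambda$ and $0<\nu\le c_0|l|$.
\end{Theorem}

So, in contrast with the channel, viscosity creates no instability in these pipes as $\nu/|l|\to0$, however strongly the wall shear varies. For short waves no inviscid assumption is needed.

\begin{Theorem}\label{thm3}
Let $\Sigma_0$ satisfy {\rm(H)}. There exist $\epsilon_0,c_0,l_0>0$ such that \eqref{bound} holds whenever $\Sigma$ is $\epsilon_0$-close to $\Sigma_0$, $|l|\ge l_0$ and $\nu>0$. In particular, if $L_z\le2\pi/l_0$, then $m(\nu)<0$ at every Reynolds number.
\end{Theorem}

We do not settle the conjecture that circular pipe flow is stable for all $\nu$ and $l$. As in \cite{CWZ}, the range $0<|l|<\min(\nu/c_0,l_0)$ is left open, and the constants are not explicit. Hypothesis (H) also excludes ellipses that are far from circular.

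The proof borrows several ideas. Complex deformation goes back to \cite{AC}, and J\'ez\'equel and Wang \cite{JW} used it for the Orr--Sommerfeld equation at regular interior values of an analytic profile. Here the contour must also follow critical layers that approach the wall or the centre, and the boundary need not be analytic. The compactness scheme is modelled on \cite{WZZ}. The splitting of the vorticity in Lemma \ref{couette} follows \cite{CLWZ}, and the identity in Proposition \ref{centre} is a Cartesian form of the first energy identity of \cite{CWZ}. The wall-layer equation \eqref{HS} appears in the formal theories of Smith \cite{Smi} and Hall and Smith \cite{HaS}. We have not seen a proof that it has no unstable modes.

We use the following notation.
\begin{itemize}
\item $\|\cdot\|_S$ is the $L^2(S)$ norm. We omit $S$ when it is the whole domain.
\item Near $\pa\Sigma$, $x=x_0(\theta)+y\bn(\theta)$, where $\theta$ is arclength and $y$ is the distance to $\pa\Sigma$. The inward normal, tangent and curvature are $\bn,\bt,\varkappa$.
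\item $\tau(\theta)=\pa_yV(0,\theta)>0$ is the wall shear.
\item $\D^2=\D\cdot\D$, and $\D\D p$ is the matrix of second derivatives.
\item $A\approx B$ means $C^{-1}B\le A\le CB$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.
\end{itemize}

\section{A formulation of the linearized system on a complex contour}

\subsection{The pressure formulation}
By complex conjugation we may assume $l>0$. Put
\[
h=\nu/l,\qquad s=-ilc,\qquad \mu=c+ihl^2,\qquad w=ilu_3,\qquad p=\Pi/l .
\]
With $\eta=V-\mu$ and $N=-h\D^2+i\eta$, the system \eqref{LNS} becomes
\begin{equation}\label{sys}
Nu+\D p=0,\quad Nw+iu\cdot\D V=l^2p,\quad \D\cdot u+w=0,\quad (u,w)|_{\pa\Sigma}=0 .
\end{equation}
Taking the divergence of the first equation, we get
\begin{equation}\label{press}
(\D^2-l^2)p=-2iu\cdot\D V,\qquad Nw=\tfrac12(\D^2+l^2)p .
\end{equation}
All three theorems follow from one statement.

\begin{Proposition}\label{main}
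Let $\Sigma_0$ satisfy {\rm(H)}. Suppose that $l_*=\infty$, or that $\Sigma_0$ is Rayleigh stable at $l_*\in[0,\infty)$. Then there is no sequence of nonzero solutions of \eqref{sys} with
\[
\Sigma_j\to\Sigma_0\ \text{in }C^5,\qquad h_j\to0,\qquad l_j\to l_*,\qquad \Im c_j\ge-o(h_j^{1/2}).
\]
\end{Proposition}

We assume that such a sequence exists, drop the index $j$, and pass to subsequences freely. Constants may depend on the sequence but not on $j$, and $o(1)$ refers to $j\to\infty$. Let $V_0$ be the profile in $\Sigma_0$. By Schauder theory $V$ is bounded in $C^4$. After a translation its only critical point is $0$, and $\na^2V(0)\to-2I$.

\subsection{Three regimes}
Let $\mu\to\mu_*\in\C\cup\{\infty\}$, and set
\[
\delta=|\mu|+h^{1/3},\qquad \sigma=\big(|\mu-V(0)|+h^{1/2}\big)^{1/2}.
\]
Fix $\chi_0\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on $[K_0^{-1},K_0]$, with $K_0$ large. We define a weight $\rho$, lengths $\varrho$ and $\ell$, a number $\sh\in[0,1]$ and a real vector field $X$ as follows.

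\smallskip
\noindent\textbf{Case W} (wall): $\mu_*=0$. Put $\rho=\ell=\delta+V$, $\varrho=1$ and $\sh=\lim h/\delta^3$. If $\sh=0$, put $X=-y\chi_0(y/\delta)\bn$.

\noindent\textbf{Case C} (centre): $\mu_*=V_0(0)$. Put $\varrho=\ell=(\sigma^2+|x|^2)^{1/2}$, $\rho=\varrho^2$ and $\sh=\lim h/\sigma^4$. If $\sh=0$, put $X=\chi_0(|x|/\sigma)x$.

\noindent\textbf{Case I} (all other $\mu_*$). Put $\rho=1+|\mu|$, $\varrho=\ell=1$ and $\sh=0$. If $0<\mu_*<V_0(0)$, put $X=-\chi\na V_0$. Here $\chi$ comes from Definition \ref{def} if $l_*<\infty$, and is any cutoff of that type otherwise.

\smallskip
In the remaining situations $X=0$. In all cases $|X|\le C\operatorname{dist}(x,\pa\Sigma)$, $|\na X|\le C$ and $|\na^2X|\le C/\ell$.

\subsection{The contour}
The function $V+|x|^2$ is harmonic. By the Poisson formula, $V$ extends holomorphically to the complex ball of radius $\f14\operatorname{dist}(x,\pa\Sigma)$ about each $x\in\Sigma$. Its derivatives of order at most four remain uniformly bounded there. This is why no analyticity of $\pa\Sigma$ is needed.

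\begin{Lemma}\label{deform}
For all small $\phi>0$, independent of $j$, the system \eqref{sys} has a nonzero smooth solution on the contour $\Gamma=x+i\phi X$.
\end{Lemma}

\begin{proof}
Pose \eqref{sys} on $x+\zeta X$ for $\zeta\in\C$ with $|\zeta|<\zeta_0$. This gives a holomorphic family of operators $H_0^1\times H_0^1\times L^2\to H^{-1}\times H^{-1}\times L^2$. Up to constant factors and compact terms, they are $O(\zeta)$ perturbations of the direct sum of the Stokes operator and the Dirichlet Laplacian. So they are Fredholm of index zero if $\zeta_0$ is small, uniformly in $j$.

For real $\zeta$ the map $x+\zeta X$ is a diffeomorphism of $\Sigma$, so the kernel is nonzero. By the analytic Fredholm theorem it is nonzero for all $|\zeta|<\zeta_0$. Smoothness follows from elliptic regularity.
\end{proof}

We fix a small $\phi$, taken from Definition \ref{def} when that definition is used. From now on $(u,w,p)$ is the solution on $\Gamma$. The identities \eqref{press} remain valid, because the components of $\D$ commute.

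By the choice of $X$, $\Im(V\circ\Gamma)\le0$. If $\sh=0$, then $\Im(V\circ\Gamma)\le-\rho/C$ wherever $|V(x)-\mu|\ll\rho$. It follows that
\begin{equation}\label{eta}
\begin{gathered}
|\eta|\le C\rho,\qquad |\na\eta|+|\na\rho|\le C\rho/\ell,\qquad \Im\eta\le o(\rho),\\
h\le C\rho\ell^2,\qquad |\eta|\ge\rho/C\ \text{ outside }E .
\end{gathered}
\end{equation}
If $\sh=0$, then $E=\emptyset$ and $h=o(\rho\ell^2)$. If $\sh>0$, then $E=\{y<C\delta\}$ in Case W and $E=\{|x|<C\sigma\}$ in Case C.

In a fixed collar of $\pa\Sigma$ we have $\rho\approx\delta+y$ and $\Gamma=x_0+\gamma(y)\bn$. Here $\gamma=y(1-i\phi\chi_0(y/\delta))$ in Case W with $\sh=0$, and $\gamma=y$ otherwise. With $\D_y=\pa_y/\gamma'$ and $J=1-\varkappa\gamma$,
\begin{equation}\label{collar}
\begin{gathered}
\D=\bn\D_y+J^{-1}\bt\,\pa_\theta,\qquad V=\tau\gamma+O(y^2),\\
\bn\cdot\D V=\tau+O(y),\qquad \bt\cdot\D V=\tau'\gamma+O(y^2).
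\end{gathered}
\end{equation}

\section{Key ideas and sketch of the proof}

The pressure determines the solution. We measure it, on a set $S$, by
\begin{align*}
\X(S)&=\big\|\rho^{-1}\big(|\D\D p|+l|\D p|+l^2|p|\big)\big\|_S,\\
\Y(S)&=\Big\|\rho^{-1}\Big(\f{|\D p|}{\varrho}+\f{l^2|p|}{1+l\varrho}\Big)\Big\|_S,
\end{align*}
and write $\X,\Y$ when $S=\Sigma$.

\smallskip
\textbf{Step 1.} On the contour, $N$ behaves like multiplication by $\rho$. In Section 4 we combine this with an estimate for Couette flow on a half-line and prove $\X\le C\Y$. This estimate controls high frequencies and uses no symmetry of $\Sigma$.

\textbf{Step 2.} Normalize $\Y=1$. By Step 1, the norm $\Y$ must be carried by the interior, by the wall layer $y\sim\delta$, or by a neighbourhood of the centre. A limit in the interior solves \eqref{Ray}, and so it is trivial.

\textbf{Step 3.} In the wall layer the limit pressure depends only on $\theta$ and solves $(\mathcal Ap')'=\mathcal AP$. The coefficient $\mathcal A$ is a complex function of $\tau(\theta)$ built from Airy functions. In Section 5 we show that it always takes its values in a half-plane. The proof writes $\arg\mathcal A$ as a Brownian average of one explicit oscillatory integral.

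\textbf{Step 4.} At the centre, (H) makes the limit problem rotationally symmetric. It is treated in Section 6. A Hardy inequality controls the intermediate scales $\sigma\ll|x|\ll1$.

\smallskip
Together these steps give $\Y\to0$, which is a contradiction.

\section{Weighted estimates for the linearized system}

\begin{Proposition}\label{garding}
For large $j$, we have $\X\le C\Y$.
\end{Proposition}

\subsection{The scalar operator}
Put
\[
[f]=|f|+(h/\rho)^{1/2}|\na f|+(h/\rho)|\na^2f| .
\]
Call a weight $m>0$ \emph{admissible} if $|\na m|\le\kappa(\rho/h)^{1/2}m$ and $|\na^2m|\le C(\rho/h)m$, where $\kappa$ is a sufficiently small constant. Every power of $\rho$ is comparable to an admissible weight. To see this, replace $\delta$ by $K\delta$, or $\sigma$ by $K\sigma$, with $K$ large.

\begin{Lemma}\label{scalar}
If $m$ is comparable to an admissible weight and $f|_{\pa\Sigma}=0$, then $\|m[f]\|\le C\|mNf/\rho\|$.
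\end{Lemma}

\begin{proof}
Write $\D^2=\na\cdot g\na+b\cdot\na$. Here $|g-I|\le C\phi$, $|b|\le C/\ell$, and $b=0$ unless $\sh=0$. Let $\alpha=\alpha_0\Re\eta/\rho$ with $\alpha_0>0$ small. By \eqref{eta},
\[
\Re\big(i\eta(1-i\alpha)\big)=-\Im\eta+\alpha\Re\eta\ge C^{-1}\alpha_0|\eta|^2/\rho-o(\rho),
\]
and also $h|\na\alpha|^2\le C\alpha_0^2\rho$ and $h|b|^2=o(\rho)$. Therefore
\[
\Re\langle Nf,(1+i\alpha)f\rangle\ge\f h4\|\na f\|^2+\f{\alpha_0}C\int_{E^c}\rho|f|^2-\big(C\alpha_0^2+o(1)\big)\int\rho|f|^2 .
\]
If $E\ne\emptyset$, then $h\approx\rho\ell^2$ on $E$. Poincar\'e's inequality then gives $\int_E\rho|f|^2\le Ch\|\na f\|^2+C\int_{E^c}\rho|f|^2$. For small $\alpha_0$ we conclude that
\[
\Re\langle Nf,(1+i\alpha)f\rangle\ge C^{-1}\int\big(h|\na f|^2+\rho|f|^2\big).
\]
Conjugating $N$ by an admissible weight changes the left side by $O(\kappa)$ times the integral on the right. Using a weight comparable to $m\rho^{-1/2}$, we obtain the bounds for $f$ and $\na f$. The bound for $\na^2f$ follows from the $H^2$ estimate for the Dirichlet problem, applied to $mhf/\rho$.
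\end{proof}

\begin{remark}\label{rem}
The proof uses only \eqref{eta} and Poincar\'e's inequality on $E$. It therefore applies to the half-line operator $N_0$ below, with weight $\rho_k$. It also applies to $-\sh\Delta+i(\lambda-|x|^2)$ on $\R^2$, for fixed $\sh>0$ and $\Im\lambda\le0$, with weight $\langle x\rangle^2$. In both settings the Dirichlet inverse exists by the Lax--Milgram lemma. Truncating the weight shows that the estimate holds for every $f$ of at most polynomial growth.
\end{remark}

\subsection{Couette flow on a half-line}
Let $\tau>0$ be a constant in a fixed compact range. Let $n\in\R$ and $k=(n^2+l^2)^{1/2}$. On $y>0$ take $\gamma=y(1-i\phi\chi_0(y/\delta))$ if $h/\delta^3\to0$, and $\gamma=y$ otherwise. In this subsection $\D=\pa_y/\gamma'$ and
\[
N_0=-h(\D^2-n^2)+i(\tau\gamma-\mu),\qquad \rho=\delta+y,\qquad\rho_k=\rho+hk^2 .
\]
Note that $hl^2\le C\delta$, because $\Im\mu\ge hl^2-o(h^{1/2})$.

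\begin{Lemma}\label{couette}
Let $v,q$ be smooth with bounded support, and let $v(0)=v'(0)=0$. Set
\[
F=N_0v+\D q,\qquad G=-N_0\D v+i\tau v-k^2q .
\]
Then, uniformly in $n$,
\[
\|\D v\|+\|k\D q/\rho\|+\|k^2q/\rho\|\le C\big(\|kF/\rho\|+\|G/\rho\|\big).
\]
\end{Lemma}

\begin{proof}
Normalize the sum on the right to $1$. In this proof $[\,\cdot\,]$ is formed with $\rho_k$. Let $m=1+hk^2/(\rho+K/k)$ with $K$ large. Then $m$ is decreasing and admissible, and $|m'|\le km/K$. Moreover $m\approx\rho_k/\rho$. This is clear if $k\delta\ge1$, and otherwise it follows from $hk^2\le\delta$. Put $L=(\rho_k(0)/h)^{1/2}$, so that $L\ge k$ and $L\ge1/\rho_k(0)$.

The vorticity $\omega=(\D^2-k^2)v$ satisfies $-N_0\omega=\D G+k^2F$. Using the Dirichlet inverse, define
\[
a=N_0^{-1}G,\qquad b=N_0^{-1}F,\qquad e=i\tau N_0^{-1}a .
\]
By Remark \ref{rem},
\begin{equation}\label{abe}
\|m[a]\|+k\|m[b]\|+\|m\rho_k[e]\|\le C .
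\end{equation}
Since $N_0(\D a+e)=\D G$, there is a constant $\beta$ such that
\begin{equation}\label{split}
-\omega=\D a+k^2b+e+\beta\Omega .
\end{equation}
Here $\Omega$ is the decaying solution of $N_0\Omega=0$ with $\Omega(0)=1$. Subtract from $\Omega$ a cutoff function of $Ly$, and apply Remark \ref{rem} with the weight $e^{\kappa Ly}$. This gives
\begin{equation}\label{Om}
L\|y\Omega\|+\|\Omega\|+L^{-1}\|\Omega'\|\le CL^{-1/2}.
\end{equation}

The boundary conditions on $v$ imply $\int_0^\infty\omega e^{-k\gamma}d\gamma=0$. Since $m(y)\ge m(0)e^{-ky/2}$, the bound \eqref{abe} and an integration by parts give
\[
\Big|\int_0^\infty(\D a+k^2b+e)e^{-k\gamma}d\gamma\Big|\le\f{C\big(k^{1/2}+\rho_k(0)^{-1/2}\big)}{m(0)}\le\f{CL^{1/2}}{m(0)} .
\]
By Cauchy's theorem and Lemma \ref{airy}, $|\int_0^\infty\Omega e^{-k\gamma}d\gamma|\ge(CL)^{-1}$. Hence $m(0)|\beta|\le CL^{3/2}$.

Multiply \eqref{split} by $m^2\bar v\,d\gamma$ and take the real part. Integrate the term $\D a$ by parts, and use Hardy's inequality for the terms $e$ and $\beta\Omega$. We obtain
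\[
\|m\D v\|+k\|mv\|\le C\big(\|ma\|+k\|mb\|+\|mye\|+|\beta|\,\|my\Omega\|\big)\le C .
\]
We also have $(h/\rho_k)^{1/2}\le L^{-1}\le\min(k^{-1},\rho_k)$. So \eqref{abe}--\eqref{Om} give
\[
\|m(h/\rho_k)^{1/2}\omega\|+\|m(h/\rho_k)\D\omega\|\le C,
\]
and thus $\|hk\omega/\rho\|+\|h\D\omega/\rho\|\le C$. Finally,
\[
\D q=F+h\omega-i(\tau\gamma-c)v,\qquad k^2q=-G+h\D\omega-i(\tau\gamma-c)\D v+i\tau v .
\]
The lemma follows, since $|\tau\gamma-c|\le C\rho$ and $\|v/\rho\|\le C\|\D v\|$.
\end{proof}

\subsection{Proof of Proposition \ref{garding}}\ 

\textbf{Step 1. The velocity.} We have
\begin{equation}\label{vel}
\begin{gathered}
\|[u]/\varrho\|\le C\Y,\qquad \|l[u]\|+\|[w]\|\le C\X,\\
\|[\pa_\theta u]\|_{\rm collar}+\|\bn\cdot u/\rho\|_{\rm collar}\le C(\X+\Y).
\end{gathered}
\end{equation}
The first line follows from Lemma \ref{scalar}, \eqref{sys} and \eqref{press}. For $\pa_\theta u$, apply the lemma after a fixed cutoff in $y$. Indeed, $\pa_\theta V=O(y)$ gives $N\pa_\theta u=-\pa_\theta\D p+O(\rho[u])$. The last bound follows from Hardy's inequality and the relation $\D_y(\bn\cdot u)=-w-J^{-1}\bt\cdot\pa_\theta u$.

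\textbf{Step 2. Away from the wall.} Let $d>0$ be small. Cover $\{y>d\}$ with bounded overlap by balls $B$ of radius comparable to $d\varrho$, with $2B\subset\{y>d/2\}$. The weights are comparable to constants on $2B$, and
\[
\big\||\D\D q|+l|\D q|+l^2|q|\big\|_B\le C_d\big\||(\D^2-l^2)q|+\varrho^{-1}|\D q|+\varrho^{-2}|q|\big\|_{2B}.
\]
Take $q=p$ if $l\varrho\ge1$ at the centre of $B$. Otherwise take $q=p$ minus its mean over $2B$, and use Poincar\'e's inequality. On $\{y>d/2\}$ we have $|\D V|/\rho\le C_d/\varrho$. So \eqref{press} and \eqref{vel} give
\[
\X(\{y>d\})\le C_d\Y .
\]

\textbf{Step 3. Near the wall.} Let $Q=\{y<2d,\ |\theta-\theta_0|<2d\}$. Let $\chi(y)\chi(\theta-\theta_0)$, abbreviated to $\chi$, be a cutoff supported in $Q$ and equal to $1$ on the box of half the size. Put $\tau_0=\tau(\theta_0)$ and
\[
N_0=-h(\D_y^2+\pa_\theta^2)+i(\tau_0\gamma-\mu).
\]
For small $d$, the contour in $Q$ agrees with that of Lemma \ref{couette}. Write $\varepsilon=Cd+o(1)$, with $C$ independent of $d$.

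Let $a$ be one of $\chi$, $\chi\bn$, $\chi J^{-1}\bt$. By \eqref{collar}, and since $h/\rho\to0$,
\begin{equation}\label{freeze}
|N_0(af)-aNf|\le\varepsilon\rho[f].
\end{equation}
For $a=\chi\bn$, the $\theta$ derivative of this difference is at most $\varepsilon\rho[\pa_\theta f]+C_d\rho[f]$.

Let $p_0=0$ if $l\ge1$. If $l<1$, let $p_0$ be the mean of $p$ over $Q$ with weight $(\delta+y)^{-2}$. This weight is decreasing in $y$, so the weighted Poincar\'e inequality holds uniformly in $\delta$. In both cases
\begin{equation}\label{p0}
(1+l)\|(p-p_0)/\rho\|_Q+\|l^2p_0/\rho\|_Q\le C\Y(Q).
\end{equation}

Set $v=\chi\,\bn\cdot u$ and $q=\chi(p-p_0)$. Then
\[
-\D_yv=\chi w+\chi J^{-1}\bt\cdot\pa_\theta u-(\D_y\chi)\,\bn\cdot u,
\]
so $v=\D_yv=0$ at $y=0$. Let
\[
F=N_0v+\D_yq,\qquad G=-N_0\D_yv+i\tau_0v+(\pa_\theta^2-l^2)q .
\]
We insert the three relations
\begin{align*}
\bn\cdot Nu&=-\D_yp,\\
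Nw&=l^2p-i(\tau_0+O(d))\,\bn\cdot u+O(y|u|),\\
J^{-1}\bt\cdot N\pa_\theta u&=-(1+O(d))\pa_\theta^2p+O(|\D p|+\rho[u]).
\end{align*}
The principal terms cancel, and \eqref{freeze} yields
\begin{align*}
l|F|+|\pa_\theta F|+|G|\le{}&\varepsilon\big(\rho\, l[u]+\rho[\pa_\theta u]+\rho[w]+|\D\D p|+|\bn\cdot u|\big)\\
&+C_d\big(\rho[u]+|\D p|+(1+l)|p-p_0|\big)+l^2|p_0| .
\end{align*}

Take the Fourier transform in $\theta$ and apply Lemma \ref{couette}. Where $\chi=1$, this bounds every term of $\X$ except $\D_y^2p/\rho$. That term is bounded by \eqref{press}, because $|u\cdot\D V|\le C(|v|+y|u|)$ there and $\|v/\rho\|\le C\|\D_yv\|$.

Now sum over boxes with bounded overlap, and use \eqref{vel} and \eqref{p0}. We get
\[
\X(\{y<d\})\le(Cd+o(1))\X+C_d\Y .
\]
Choose $d$ small and add the result of Step 2. \qed

\section{The wall-layer system}

In this section $\tau(\theta)$ is any positive periodic $C^2$ function, $l\ge0$ and $\Im c\ge0$. Let $N=-\sh\pa_y^2+i(\tau\gamma-c)$ on $y>0$. If $\sh>0$, then $\gamma=y$. If $\sh=0$, then $\gamma$ is a compactly supported deformation of the half-line on which $\tau\gamma-c$ does not vanish. Consider
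\begin{equation}\label{wall}
\begin{gathered}
Nu=-p',\qquad Nw+i(\tau v+\tau'\gamma u)=P,\\
\D_yv+\pa_\theta u+w=0,\qquad P'=l^2p' .
\end{gathered}
\end{equation}
Here $p\in H^2$ and $P$ depend only on $\theta$, and $u,v,w$ are scalar. We require $u,\pa_\theta u,w\in L^2$ and $v|_{y=0}=0$. If $\sh>0$, we also require $u=w=0$ at $y=0$.

\begin{Proposition}\label{wallprop}
Every solution of \eqref{wall} has $p'=0$ and $P=0$.
\end{Proposition}

If $\sh>0$, we rescale $y$ so that $\sh=1$. Let $\Omega$ be the decaying solution of $N\Omega=0$ with $\Omega(0)=1$.

\begin{Lemma}\label{ode}
The pressure satisfies
\begin{equation}\label{HS}
p''-\f{\tau'}\tau\,\mathsf F(\tau)\,p'=P,
\end{equation}
where $\mathsf F=1$ if $\sh=0$, and $\mathsf F=\f32+\f{ic}2\int_0^\infty y\Omega\,dy$ if $\sh=1$.
\end{Lemma}

\begin{proof}
Let $S=-\D_yv\in L^2$. For almost every $\theta$ we have $v=o(y^{1/2})$ and
\begin{equation}\label{S}
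NS+i\tau v=P-p''-2i\tau'\gamma u .
\end{equation}
If $\sh=0$, put $\eta=\tau\gamma-c$. Then \eqref{S} reads
\[
-i\D_y(v/\eta)=(P-p'')\eta^{-2}+2\tau'p'\gamma\eta^{-3}.
\]
Integrate in $\gamma$. Since $2\tau\int\gamma\eta^{-3}d\gamma=\int\eta^{-2}d\gamma\ne0$, we get \eqref{HS}.

Now let $\sh=1$. In the rest of the proof, primes on $g,\Omega,\psi$ denote $y$ derivatives. We have $u=-p'g$, where $g$ is the bounded solution of $Ng=1$ with $g(0)=0$. It is a combination of Scorer and Airy functions, and $\pa_y^kg=O(y^{-1-k})$.

The Wronskian is $\Omega g'-\Omega'g=\int_y^\infty\Omega$. Hence $g'(0)=\int\Omega$, which is nonzero by Lemma \ref{airy}. We need three identities:
\begin{gather*}
i\tau\int g^2=g'(0)^2,\qquad i\tau\int\Omega g=1+\Omega'(0)g'(0),\\
2\int yg\Omega'=-\int\Omega g-\f12\int y^2\Omega .
\end{gather*}
The first two come from multiplying $Ng=1$ by $g'$ and by $\Omega'$. The third comes from multiplying the Wronskian by $y$.

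Put $\psi=\Omega'(0)g-g'(0)\Omega$. Then $N\psi'=-i\tau\psi$, $\psi'(0)=0$ and $\psi(0)=-g'(0)$. Since $S(0)=v(0)=0$, integration by parts gives $\int\psi'(NS+i\tau v)=0$. The three identities give
\[
2i\tau\int yg\psi'=g'(0)\Big(1+\f{i\tau}2\int y^2\Omega\Big).
\]
Multiplying \eqref{S} by $\psi'$ therefore yields \eqref{HS} with $\mathsf F=1+\f{i\tau}2\int y^2\Omega$. Finally, $\int yN\Omega=0$ means that $i\tau\int y^2\Omega=1+ic\int y\Omega$.
\end{proof}

\begin{Lemma}\label{half}
Let $\mathcal A(\tau)=\exp\big(-\int_1^\tau\mathsf F(t)\,dt/t\big)$. The oscillation of $\arg\mathcal A$ over $\tau\in(0,\infty)$ is less than $\pi$.
\end{Lemma}

\begin{proof}
We may assume $\sh=1$. Let $\mathcal G(z)$ be the value of $\int y\Omega$ for $(\tau,c)=(1,z)$. By scaling, $\mathsf F=\f32+\f i2z\mathcal G(z)$ with $z=c\tau^{-2/3}$. Thus
\[
\arg\mathcal A(\tau_2)-\arg\mathcal A(\tau_1)=\f34\Re\int_{z_1}^{z_2}\mathcal G(z)\,dz,\qquad z_k=c\tau_k^{-2/3}.
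\]

Let $\Im z>0$, and let $f$ be the bounded solution of $(-\Delta+i|Y|-iz)f=1$ in $\R^3$. It is radial, and $yf$ solves $N(yf)=y$. Pairing with $\Omega$ gives $\mathcal G(z)=f(0)$.

Let $B_t$ be the Brownian motion in $\R^3$ generated by $\Delta$ and started at $0$, and put $A=\int_0^1|B_t|dt$. By the Feynman--Kac formula and Brownian scaling,
\[
\mathcal G(z)=\mathbb E\int_0^\infty e^{izt-iAt^{3/2}}dt .
\]
By Fubini's theorem,
\[
\int_{z_1}^{z_2}\mathcal G=\mathbb E\big(\mathcal F(z_2A^{-2/3})-\mathcal F(z_1A^{-2/3})\big),
\]
where
\begin{equation}\label{F}
\mathcal F(a)=\int_0^\infty\f{e^{iat}-1}{it}\,e^{-it^{3/2}}dt .
\end{equation}
The two arguments of $\mathcal F$ lie on the same ray. By Lemma \ref{osc}, the oscillation of $\arg\mathcal A$ is at most $\f34(\f\pi3+3.12)<3.13$. This bound extends to real $c$ by continuity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wallprop}]
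Equation \eqref{HS} says that $(\mathcal Ap')'=\mathcal AP$. By Lemma \ref{half}, $\Re(e^{i\alpha}\mathcal A)>0$ for some real $\alpha$.

If $l>0$, normalize $p$ so that $P=l^2p$. Then $\oint\mathcal A(|p'|^2+l^2|p|^2)=0$, so $p=0$. If $l=0$, then $P$ is constant and $P\oint\mathcal A=0$. So $P=0$, and then $\oint\mathcal A|p'|^2=0$.
\end{proof}

\section{The rotationally symmetric systems}

In this section $r=|x|$, $\eta=\lambda-r^2$, $\Im\lambda\le0$ and $l\ge0$.

\subsection{The inviscid problem}
The following is the Rayleigh argument of Batchelor and Gill \cite{BG}, including neutral modes.

\begin{Proposition}\label{inviscid}
Let $r_*\in\{1,\infty\}$. Consider a contour $x(1+i\phi\chi(r))$, with $0\le\chi\in C_c^\infty(0,r_*)$ and $\phi$ small, on which $\eta\ne0$ up to the boundary. Let
\[
\D\cdot(\eta^{-2}\D p)=\eta^{-2}P,\qquad \D P=l^2\D p\qquad\text{in }\{r<r_*\}.
\]
Assume $\pa_rp|_{r=1}=0$ if $r_*=1$, and $\langle x\rangle^{-3}\D p\in L^2$ if $r_*=\infty$. Then the solution is trivial. In particular, the disc is Rayleigh stable at every $l\ge0$.
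\end{Proposition}

\begin{proof}
Take the $n$-th angular mode, and let $r$ denote the complex radius along the contour. Put $W=ir\pa_rp/\eta$, so that $\D^2p=4iW+P$.

If $n=l=0$, then $\eta W'/r+2W=iP$. Differentiating gives $(W'/r)'=0$, so $W=br^2$. The condition at $r_*$ gives $b=0$, and then $P=0$.

Otherwise we may take $P=l^2p$. With $k^2=n^2+l^2r^2$, we find $p=-ir(\eta W'+2rW)/k^2$. Differentiating,
\begin{equation}\label{BG}
\Big(\f{rW'}{k^2}\Big)'-\f Wr+\f{4n^2r}{k^4\eta}W=0 .
\end{equation}
The solution continues analytically from the contour to the real axis. When $\lambda\in(0,r_*^2)$, the continuation passes above $r_c=\sqrt\lambda$.

The quantity $rW'\overline W/k^2$ vanishes at $0$ and at $r_*$. For $r_*=\infty$, this holds because the growth condition excludes the solutions that behave like $e^{lr}$ or, when $l=0$, like $r^{\sqrt{n^2+4}}$.

Multiply \eqref{BG} by $\overline W$ and integrate. If $n=0$ or $\lambda<0$, the real part gives $W=0$. If $n\ne0$ and $\Im\lambda<0$, the imaginary part gives $W=0$. Real $\lambda>r_*^2$ is covered as well: then $r_*=1$, and multiplying the original equation by $1$ and by $\bar p$ shows that it is trivial.

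It remains to consider $n\ne0$ and $\lambda\in(0,r_*^2)$. The flux $r\Im(W'\overline W)/k^2$ is constant on each side of $r_c$, so it vanishes on both sides. The Frobenius expansion of $W$ contains the term
\[
\f{2n^2}{k^2r_c}\,W(r_c)\,(r-r_c)\log(r-r_c).
\]
Hence the flux jumps by a nonzero multiple of $|W(r_c)|^2$, and so $W(r_c)=0$. Thus $W$ is analytic at $r_c$. Since $\eta<0$ on $(r_c,r_*)$, integration over that interval gives $W=0$.
\end{proof}

\subsection{The viscous problem in the plane}
Let $\sh>0$, $\Delta_l=\Delta-l^2$ and $N=-\sh\Delta_l+i\eta$ on $\R^2$.

\begin{Proposition}\label{centre}
Assume that
\[
Nu+\na p=0,\qquad Nw=2ix\cdot u+P,\qquad \na\cdot u+w=0,\qquad \na P=l^2\na p,
\]
and that $u/\langle x\rangle$, $w$, $\na p/\langle x\rangle^3$ and $P/\langle x\rangle^2$ belong to $L^2$. Then $\na p=0$ and $P=0$.
\end{Proposition}

\begin{proof}
By elliptic regularity, all derivatives of the solution have polynomial growth. So Remark \ref{rem} applies to them. Put
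\[
W=x\cdot u,\qquad \omega=\Delta_lW,\qquad U=\omega+2w .
\]
We have $\Delta p=4iW+P$ and $NW=-x\cdot\na p+2\sh w$. Applying $\Delta_l$ to the second relation gives
\begin{equation}\label{Uom}
NU=\sh\Delta_l(U-\omega),\qquad N\omega=\sh\Delta_l(U-\omega)-4iW-2P .
\end{equation}

Suppose first that integration by parts is allowed, and that $P=l^2p$. Then $\langle W,\omega\rangle$ is real, and $\langle P,\omega\rangle=4il^2\|W\|^2$ is imaginary. Pair the equations \eqref{Uom} with $U$ and $\omega$ respectively, and add the real parts. We obtain
\[
2\sh\big(\|\na U\|^2+l^2\|U\|^2\big)-\Im\lambda\,\big(\|U\|^2+\|\omega\|^2\big)=0 .
\]
Hence $U=0$. Since $NU=2\sh\Delta_lw$, we get in turn $w=0$, $W=0$, $P=0$ and $x\cdot\na p=0$. So $p$ is constant. It remains to justify the integrations.

\textbf{Case of $l>0$.} Normalize $p$ so that $P=l^2p$. If $\langle x\rangle^a\na p\in L^2$, then $\langle x\rangle^{a+1}W\in L^2$ by Remark \ref{rem}. The equation $\Delta_lp=4iW$ then gives $\langle x\rangle^{a+1}(p,\na p)\in L^2$. By iteration, all the functions decay rapidly.

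\textbf{Case of $l=0$.} We treat each angular mode separately, and use the relation $N\na w=2i(\na W+xw)$.

For $n=0$, the divergence condition gives $\na W=-xw$, so $\na w=0$. Then $w=0$, $W=0$ and $P=0$. The pressure is radial and harmonic, hence constant.

For $n\ne0$ we have $P=0$. Since $W,\Delta w\in\langle x\rangle^2L^2$, the equation $NU=2\sh\Delta w$ gives $U\in L^2$. So $\Delta W\in L^2$, and by interpolation $\na W\in\langle x\rangle L^2$. The equation for $\na w$ now gives $\na^2w\in L^2$, and therefore $\langle x\rangle^2[U]\in L^2$. Consequently
\[
r^2\Delta W-4W=r^2U-2\lambda w-2i\sh\Delta w\in L^2 .
\]
This is an Euler equation with exponents $\pm\sqrt{n^2+4}$. The growing solution is excluded, because $W\in\langle x\rangle^2L^2$. Variation of constants then gives $W,\,r\na W\in L^2$. It follows that $\langle x\rangle^2w\in L^2$. This decay justifies the computation above.
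\end{proof}

\section{Linear stability}

\subsection{Proof of Proposition \ref{main}}
If $\Y=0$, then $p=0$, and Lemma \ref{scalar} gives $u=w=0$. So we may normalize $\Y=1$. Then $\X\le C$ by Proposition \ref{garding}. From the definitions,
\begin{equation}\label{large}
\Y(S)\le C\big(l\inf_S\varrho\big)^{-1}.
\end{equation}
If $l_*=\infty$, this is a contradiction in Cases W and I. In Case C it shows that $\Y(\{|x|>d\})\to0$ for every $d>0$, and we may go directly to Step 3. In Steps 1 and 2 we assume $l_*<\infty$.

\textbf{Step 1. The interior.} Let $S$ be a compact subset of $\Sigma_0$, not containing $0$ in Case C. We claim that $\Y(S)\to0$.

Divide $p$, $l^2p$ and $\eta$ by $1+|\mu|$. On such sets, the first is bounded in $H^2$ modulo constants and the second is bounded in $H^1$. Their strong limits in $H^1_{\rm loc}$ and $L^2_{\rm loc}$ are denoted $p_*$ and $P_*$, and the limit of the third is $\eta_*$. By \eqref{vel}, $u$ and $w$ have weak $L^2$ limits $u_*$ and $w_*$. These satisfy
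\[
i\eta_*u_*=-\D p_*,\qquad i\eta_*w_*+iu_*\cdot\D\eta_*=P_*,\qquad \D\cdot u_*+w_*=0 .
\]
Eliminating $u_*$ and $w_*$ gives
\[
\D\cdot(\eta_*^{-2}\D p_*)=\eta_*^{-2}P_*,\qquad \D P_*=l_*^2\D p_* .
\]
In Cases I and C, the bounds hold up to the boundary. The normal trace of $u$ passes to the limit, so $\pa_np_*=0$. We show that the limit is trivial.

If $\Im\mu_*>0$, or if $0<\mu_*<V_0(0)$, this is the assumption of Rayleigh stability. If $\mu_*=\infty$, or if $\mu_*$ is real and outside $[0,V_0(0)]$, then $\eta_*^2$ has constant argument. It then suffices to multiply by $1$ and by $\bar p_*$.

In Case W, both $\na p_*/y$ and $P_*/y$ are in $L^2$. Hence $P_*$ has zero trace, and $p_*$ has constant trace because $\pa\Sigma_0$ is connected. After subtracting that constant, $P_*=l_*^2p_*$, and $p_*/y^2\in L^2$ by Hardy's inequality. So we may multiply by $\bar p_*$ with no boundary term, and $p_*=0$.

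In Case C, both $\na p_*/r^3$ and $P_*/r^2$ are in $L^2$. After subtracting a constant, $p_*/r^4\in L^2$ and $P_*=l_*^2p_*$. The same multiplication gives $p_*=0$. This proves the claim.

\textbf{Step 2. The wall.} We claim that
\begin{equation}\label{wallclaim}
\limsup\Y(\{y<d\})\le Cd^{1/4}.
\end{equation}
In Cases I and C, this follows from the $H^1$ bound on $(\D p,l^2p)/\rho$ in the collar and the embedding $H^1\subset L^4$.

In Case W, let $f$ be one of $\D_yp$, $\pa_\theta p$, $l^2p$. Then $f/\rho$ and $\na f/\rho$ are bounded in $L^2$. Comparing $f$ with its mean over $0<y<\delta$ gives
\[
\|f/\rho\|_{\{y<d\}}\le C\|f/\rho\|_{\{y<\delta\}}+Cd .
\]
Put $y=\delta Y$. The functions $\delta^{-1/2}f$ are bounded in $H^1$ on bounded $Y$ intervals, and their $Y$ derivatives are $O(\delta)$. So they converge strongly to functions of $\theta$ alone. It suffices to show that these limits vanish.

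Let $\mathsf p'$ and $\mathsf P$ be the limits for $f=\pa_\theta p$ and $f=l^2p$. By \eqref{vel}, the functions
\[
\delta^{1/2}\,\bt\cdot u,\qquad \delta^{-1/2}\,\bn\cdot u,\qquad \delta^{1/2}w
\]
have weak limits $\mathsf u,\mathsf v,\mathsf w$. Moreover $\mathsf u,\pa_\theta\mathsf u,\mathsf w,\pa_Y\mathsf v\in L^2$ and $\mathsf v|_{Y=0}=0$. If $\sh>0$, then \eqref{vel} also bounds the $Y$ derivatives locally, so the Dirichlet conditions for $\mathsf u$ and $\mathsf w$ persist.

By \eqref{sys} and \eqref{collar}, the limit solves \eqref{wall}, with $c$ replaced by $\lim\mu/\delta$. Proposition \ref{wallprop} gives $\mathsf p'=\mathsf P=0$. Finally, $\delta^{-1/2}\D_yp=-\delta^{-1/2}\bn\cdot Nu$ is $O(\delta)$ in the sense of distributions in $(Y,\theta)$. So the third limit vanishes too, and \eqref{wallclaim} follows.

Steps 1 and 2 contradict $\Y=1$ in Cases I and W. It remains to treat the centre in Case C.

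\textbf{Step 3. The scale $\sigma$.} By \eqref{large}, we may assume that $l\sigma$ has a finite limit. Put $x=\sigma z$, and consider
\[
u,\qquad \sigma w,\qquad \sigma^{-3}p\ \text{ (modulo constants)},\qquad \sigma^{-1}l^2p
\]
as functions of $z$. By \eqref{vel} and $\Y=1$, they satisfy the weighted bounds of Proposition \ref{centre}. Since $\X\le C$, the last two converge strongly in $H^1_{\rm loc}$ and $L^2_{\rm loc}$.

By (H), $\sigma^{-2}(V-V(0))\to-z\cdot z$. If $\sh>0$, the limit solves the system of Proposition \ref{centre}, with wave number $\lim l\sigma$ and $\lambda=\lim\sigma^{-2}(V(0)-c)$. If $\sh=0$, it solves the equation of Proposition \ref{inviscid} with $r_*=\infty$. In either case it is trivial. Hence
\begin{equation}\label{inner}
\Y(\{|x|<K\sigma\})\to0\qquad\text{for every }K .
\end{equation}

\textbf{Step 4. The intermediate scales.} Let $K$ be large and $d$ small. On $\mathcal N=\{K\sigma<r<2d\}$ the contour is real. Apply Lemma \ref{scalar}, after a fixed cutoff around $0$, to the equation
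\[
N\D u=-\D\D p-i\,\D V\otimes u .
\]
This gives $\|h^{1/2}\na^2u/r\|_{\mathcal N}\le C$. Since $h^{1/2}\le\sigma^2$, we get $\|h\Delta u/r^3\|_{\mathcal N}\le CK^{-2}$.

By \eqref{sys} and \eqref{press},
\[
(\Delta-l^2)p=2\eta^{-1}\na V\cdot(\na p-h\Delta u).
\]
On $\mathcal N$ we have $\na V=-2x$ and $\eta=-r^2$, up to relative errors $O(d+K^{-2})+o(1)$. Therefore
\[
\Delta p-\f4r\pa_rp-l^2p=f,\qquad \|f/r^2\|_{\mathcal N}\le C(d+K^{-2})+o(1),
\]
with $C$ independent of $d$ and $K$.

Let $\chi$ be a radial cutoff supported in $\mathcal N$ and equal to $1$ on $\mathcal N'=\{2K\sigma<r<d\}$. Let $p_0$ be the mean of $p$ over $\{K\sigma<r<2K\sigma\}$, and put $q=\chi(p-p_0)$. Then
\[
\na\cdot(r^{-4}\na q)-l^2r^{-4}q=r^{-4}(\chi f+e).
\]
Here $e$ consists of $\chi l^2p_0$ and of the terms containing derivatives of $\chi$. We check that $\|e/r^2\|\to0$.

The term $l^2p_0$ and the terms on the inner annulus tend to zero by \eqref{inner} and Poincar\'e's inequality. For the outer annulus, recall that $\na p\to0$ in $L^2(\{d'<r<2d\})$ for every $d'>0$. Also, the bound on $\na p/r^3$ shows that circular means of $p$ over radii in $(K\sigma,d')$ differ by at most $Cd'^3$. Letting $d'\to0$, we see that $p-p_0\to0$ on the outer annulus.

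Multiply the equation by $-r^{-2}\bar q$ and take the real part:
\[
\|\na q/r^3\|^2-6\|q/r^4\|^2+l^2\|q/r^3\|^2\le\|(\chi f+e)/r^2\|\,\|q/r^4\| .
\]
Hardy's inequality gives $9\|q/r^4\|^2\le\|\na q/r^3\|^2$. We conclude that
\[
\Y(\mathcal N')\le C\big(\|\na q/r^3\|+l\|q/r^3\|\big)+o(1)\le C(d+K^{-2})+o(1).
\]
Together with the previous steps, this gives $1=\Y\le C(d^{1/4}+K^{-2})+o(1)$. This is false for small $d$ and large $K$, and the proof is complete. \qed

\subsection{Proof of the theorems}
Note that $\Re s=l\Im c$ and $(\nu l)^{1/2}=lh^{1/2}$.

Suppose that Theorem \ref{thm2} fails with $\epsilon_0=c_0=1/j$ for every $j$. After passing to a subsequence, we obtain a sequence as in Proposition \ref{main}, with $l_*\in\Lambda\cup\{\infty\}$. This is impossible.

Suppose that Theorem \ref{thm3} fails. Then there is a sequence with $\Sigma_j\to\Sigma_0$, $l_j\to\infty$ and $\Im c_j\ge-h_j^{1/2}/j$. The energy inequality $\Re s\le\|\na V\|_{L^\infty}-\nu l^2$ gives
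\[
h_jl_j^2\le C/l_j+h_j^{1/2}/j .
\]
So $h_j\to0$, and Proposition \ref{main} applies again.

The bound \eqref{bound} in Theorem \ref{thm1} follows from Theorem \ref{thm2} and Proposition \ref{inviscid}.

Finally, let $l=0$. Then either $u$ is an eigenfunction of the two-dimensional Stokes operator, or $u=0$ and $u_3$ is an eigenfunction of the Dirichlet Laplacian. Thus $m(\nu,0)\le-\nu/C$. This gives the statements about $m(\nu)$. \qed

\section{Appendix}

\subsection{An estimate for the Airy function}
Let $A_0(z)=\int_{e^{i\pi/6}z}^\infty Ai(t)\,dt$. We use the following result of \cite{CLWZ}, which is restated in the appendix of \cite{CWZ}. There exist $\delta_0,C>0$ such that, for $\Im z\le\delta_0$, we have $A_0(z)\ne0$ and
\begin{equation}\label{A0}
\Big|\f{A_0'(z)}{A_0(z)}\Big|\le C(1+|z|^{1/2}),\qquad \Re\f{A_0'(z)}{A_0(z)}\le-C^{-1}(1+|z|^{1/2}).
\end{equation}

\begin{Lemma}\label{airy}
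Let $L_0>0$, $\Im z\le\delta_0$ and $L\approx L_0(1+|z|^{1/2})$. Put $\Omega(y)=A_0'(z+L_0y)/A_0'(z)$. Then, for $0\le k\le CL$,
\[
\Big|\int_0^\infty\Omega e^{-ky}dy\Big|\ge(CL)^{-1}.
\]
\end{Lemma}

In Lemma \ref{couette} this is used with $L_0=(\tau/h)^{1/3}$ and $z=-L_0(\mu+ihn^2)/\tau$. In Section 5 it is used with $L_0=\tau^{1/3}$, $z=-c\tau^{-2/3}$ and $k=0$.

\begin{proof}
Integrating the second inequality in \eqref{A0} gives $|A_0(z+L_0y)|\le|A_0(z)|e^{-Ly/C}$. After an integration by parts, the modulus of the integral is at least
\[
\f{|A_0(z)|}{L_0|A_0'(z)|}\Big(1-\f{k}{k+L/C}\Big).
\]
The first inequality in \eqref{A0} finishes the proof.
\end{proof}

\subsection{An oscillatory integral}

\begin{Lemma}\label{osc}
Let $\mathcal F$ be given by \eqref{F}. On each ray from $0$ in $\{\Im a\ge0\}$, the oscillation of $\Re\mathcal F$ is at most $\f\pi3+3.12$.
\end{Lemma}

\begin{proof}
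\textbf{Step 1. Reduction to $a>0$.} Rotating the path of integration gives
\[
i\mathcal F(a)=\int_0^\infty\big(\exp(ae^{i\pi/6}t)-1\big)e^{-t^{3/2}}\f{dt}t .
\]
So $\mathcal F$ is entire, and $\Re\mathcal F$ is odd under reflection in the ray $\arg a=5\pi/6$.

In the upper half-plane, $|\mathcal F(a)|\le C\log(2+|a|)$. This follows from \eqref{F}, by a direct estimate for $t<1$ and van der Corput's lemma on dyadic intervals for $t>1$. By the Phragm\'en--Lindel\"of principle in the sector $0<\arg a<5\pi/6$, and by reflection, it suffices to prove that $0\le\Re\mathcal F\le\f\pi3+3.12$ for $a>0$.

Put $M=4a^3/27$ and $\Phi(s)=3s^2-2s^3$. The substitution $t=(2as/3)^2$ gives
\[
\Re\mathcal F(a)=\f\pi3+\mathcal J,\qquad \mathcal J=2\Im\int_0^\infty e^{iM\Phi(s)}\f{ds}s .
\]
We must show that $-\pi/3\le\mathcal J\le3.12$.

\textbf{Step 2. Case of $M\ge4.4$.} Deform the path into three pieces:
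\begin{itemize}
\item a small arc at $0$, which contributes $\pi/2$;
\item the segment $s=e^{i\pi/4}\xi$, $0<\xi\le2^{-1/2}$;
\item the ray $s=1+e^{-i\pi/4}\xi$, $\xi\ge-2^{-1/2}$.
\end{itemize}
On the segment, $\Re\Phi=\sqrt2\,\xi^3$ and $\Im\Phi\ge2\xi^2$. Its contribution is at most
\[
2\sqrt2M\int_0^\infty\xi^2e^{-2M\xi^2}d\xi=\tfrac14\sqrt{\pi/M}.
\]
On the ray, $\Im\Phi=3\xi^2+\sqrt2\,\xi^3$. For $\xi<0$ we have $\Im\Phi\ge2\xi^2$ and $|s|\ge2^{-1/2}$. For $\xi>0$ we have $\Im\Phi\ge3\xi^2$ and $|s|\ge1$. Hence
\[
|\mathcal J-\pi/2|\le\big(\tfrac14+1+3^{-1/2}\big)\sqrt{\pi/M}<1.545 .
\]

\textbf{Step 3. Case of $M\le4.4$.} Write $\mathcal J=\mathcal J_1-\mathcal J_2$, where $\mathcal J_1$ is the part of the integral over $(0,3/2)$.

For $\mathcal J_2$, use the path $s=\f{3\cos2\vartheta}{2\cos3\vartheta}e^{-i\vartheta}$, $0\le\vartheta<\pi/6$. On it $\Phi=i\xi(\vartheta)$, and
\[
\mathcal J_2=2\int_0^{\pi/6}e^{-M\xi(\vartheta)}d\vartheta,\qquad \xi(\vartheta)=\f{27\cos^22\vartheta\,\sin\vartheta}{4\cos^33\vartheta}.
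\]
Since $\xi\ge0$, and $\xi\le8\vartheta$ for $\vartheta\le0.1$, we get $0.05\le\mathcal J_2\le\pi/3$.

On $(0,3/2)$ we have $\Phi\ge0$ and
\[
\f2{k!}\int_0^{3/2}\Phi^k\f{ds}s=2\Big(\f{27}4\Big)^k\f{(2k-1)!}{(3k)!}.
\]
We bound the sine below and above by its Taylor polynomials of degrees $7$ and $9$, and round the coefficients outward. With $Z=M^2\le19.36$, this gives
\begin{align*}
\mathcal J_1&\ge M\big(2.25-0.2035Z+0.00777Z^2-0.000156Z^3\big),\\
\mathcal J_1&\le T(M):=M\big(2.25-0.2034Z+0.00778Z^2-0.000155Z^3+0.000002Z^4\big).
\end{align*}
The first bracket is decreasing in $Z$ and exceeds $0.09$ at $Z=19.36$. So $\mathcal J_1\ge0$.

The function $T''(M)/M$ is increasing in $Z$ and is negative at $M=2.27$. So $T$ is first concave and then convex, and $2.27$ lies in the concave part. We have
\[
T(2.27)<3.153,\qquad 0<T'(2.27)<0.003,\qquad T(4.4)<1.7 .
\]
The tangent line at $2.27$ therefore gives $T\le3.16$ on $[0,4.4]$. We conclude that $-\pi/3\le\mathcal J\le3.11$.
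\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar and J.-M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. 22 (1971), 269--279.

\bibitem{AH} Y. Almog and B. Helffer, \emph{On the stability of symmetric flows in a two-dimensional channel}, arXiv:2212.12827.

\bibitem{BG} G. K. Batchelor and A. E. Gill, \emph{Analysis of the stability of axisymmetric jets}, J. Fluid Mech. 14 (1962), 529--551.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, \emph{Transition threshold for the 2-D Couette flow in a finite channel}, Arch. Ration. Mech. Anal. 238 (2020), 125--183.

\bibitem{CWZ} Q. Chen, D. Wei and Z. Zhang, \emph{Linear stability of pipe Poiseuille flow at high Reynolds number regime}, Comm. Pure Appl. Math. 76 (2023); arXiv:1910.14245.

\bibitem{Dav} A. Davey, \emph{On the stability of flow in an elliptic pipe which is nearly circular}, J. Fluid Mech. 87 (1978), 233--241.

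\bibitem{DS} A. Davey and H. Salwen, \emph{On the stability of flow in an elliptic pipe which is nearly circular}, J. Fluid Mech. 281 (1994), 357--369.

\bibitem{GGN} E. Grenier, Y. Guo and T. Nguyen, \emph{Spectral instability of general symmetric shear flows in a two-dimensional channel}, Adv. Math. 292 (2016), 52--110.

\bibitem{HaS} P. Hall and F. T. Smith, \emph{On strongly nonlinear vortex/wave interactions in boundary-layer transition}, J. Fluid Mech. 227 (1991), 641--666.

\bibitem{Hoc} L. M. Hocking, \emph{Long wavelength disturbances to non-planar parallel flow}, J. Fluid Mech. 31 (1968), 625--634.

\bibitem{JW} M. J\'ez\'equel and J. Wang, \emph{Orr--Sommerfeld equation and complex deformation}, arXiv:2503.22274.

\bibitem{KD} R. R. Kerswell and A. Davey, \emph{On the linear instability of elliptic pipe flow}, J. Fluid Mech. 316 (1996), 307--324.

\bibitem{ML} L. G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes 9 (1971), 52--53.

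\bibitem{Smi} F. T. Smith, \emph{Instability of flow through pipes of general cross-section}, Parts 1 and 2, Mathematika 26 (1979), 187--223.

\bibitem{TY} T. Tatsumi and T. Yoshimura, \emph{Stability of the laminar flow in a rectangular duct}, J. Fluid Mech. 212 (1990), 437--449.

\bibitem{WZZ} D. Wei, Z. Zhang and W. Zhao, \emph{Linear inviscid damping and vorticity depletion for shear flows}, Ann. PDE 5 (2019), Paper No. 3.

\end{thebibliography}

\end{document}
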